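\documentclass[reqno,centertags]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Fq{{\mathbb F}_q}
\def\M{{\mathbb M}}
\def\zero{\{\mathbf{0}\}}

\begin{document}

\title[A Short Proof of Wei Duality]{A short proof of Wei duality for
$(q,m)$-polymatroids and $(q,m)$-demi-polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-step proof of the Wei duality theorem of Ghorpade and Johnsen for
$(q,m)$-polymatroids and $(q,m)$-demi-polymatroids. When the reflected
generalized weights are listed in front of the generalized weights of the dual,
the terms that are at most $y$ occupy exactly $my$ consecutive places. Duality
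and monotonicity both follow at once. The corresponding results for Delsarte rank
metric codes are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

A linear code of length $n$ and dimension $k$ over the finite field $\Fq$ has $k$
generalized Hamming weights $d_1<\dots<d_k$, the first of which is its minimum
distance. Wei \cite{Wei} proved that the numbers $n+1-d_r$, together with the
generalized Hamming weights of the dual code, run through $1,\dots,n$ exactly
once. Forney \cite{For} derived this from a symmetry of the dimension/length
profile, which records the largest dimension of a subcode supported on a given
number of coordinates. Britz, Johnsen, Mayhew and Shiromoto \cite{BJMS} extended
Wei's theorem to matroids and demi-matroids.

In the rank metric, the role of linear codes is played by Delsarte codes
\cite{Del}, that is, by linear spaces of $m\times n$ matrices over $\Fq$. Such a
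code and its dual have $mn$ generalized weights between them, and Wei duality
splits into $m$ statements, one for each residue class of indices modulo $m$.
This was shown by Ravagnani \cite{Rav} and, for a related notion of weight, by
Mart\'{\i}nez-Pe\~{n}as and Matsumoto \cite{MM}. Ghorpade and Johnsen \cite{GJ}
proved the $m$-fold duality for the $(q,m)$-polymatroids of Shiromoto \cite{S},
and more generally for $(q,m)$-demi-polymatroids. Independent work in the same
direction is due to Britz, Mammoliti and Shiromoto \cite{BMS}. Later, Xu, Kan and
Han \cite{XKH} obtained a general duality theorem for Galois connections, which
has recently been applied to codes over rings \cite{ZXCKH}, and Di Giusto, Gorla
and Ravagnani \cite{DGR} obtained one for weights defined by test families.

The $m$-fold duality says that two sets of weights partition $\{1,\dots,n\}$. The
proofs in \cite{GJ} and \cite{XKH} both have three stages. The sets are shown to
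be disjoint by a congruence argument; the weights in a residue class are shown to
increase strictly; and the indices in the two sets are counted. In this note we
replace all three stages by one observation. Put the reflected weights and the
dual weights in a single list. Then the terms that are at most $y$ stand in $my$
consecutive places, and so each residue class of places contains exactly $y$ of
them.

Section \ref{sec2} contains the definitions, and Section \ref{sec3} contains the
proof, followed by a comparison with earlier arguments. In Section \ref{sec4} we
deduce the duality for Delsarte codes and for flags of such codes. None of the
proofs relies on a result from the literature.

\section{Preliminaries about Polymatroids and Demi-polymatroids}
\label{sec2}

Fix positive integers $m,n$ and a prime power $q$. We write $\Sigma(E)$ for the
set of subspaces of $E=\Fq^n$, and $X^\perp$ for the orthogonal space of
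$X\in\Sigma(E)$ under the dot product. The map $X\mapsto X^\perp$ is an
inclusion-reversing involution of $\Sigma(E)$, and $\dim X^\perp=n-\dim X$. A
function $f$ on $\Sigma(E)$ is \emph{increasing} if $f(X)\le f(Y)$ whenever
$X\subseteq Y$.

Let $\rho:\Sigma(E)\to\mathbb{Z}$ be a function with $\rho(\zero)=0$, and let
$K=\rho(E)$. Its \emph{dual function} is
$$
\rho^*(X)=\rho(X^\perp)+m\dim X-K .
$$
Thus $\rho^*(\zero)=0$ and $\rho^*(E)=mn-K$. The \emph{nullity} $\nu$ and the
\emph{conullity} $\nu^*$ of $\rho$ are defined by the first equality in each of
the following lines; the second equality comes from the formula for $\rho^*$.
\begin{equation}\label{nu}
\begin{aligned}
\nu(X)&=m\dim X-\rho(X)=\rho^*(E)-\rho^*(X^\perp),\\
\nu^*(X)&=m\dim X-\rho^*(X)=K-\rho(X^\perp).
\end{aligned}
\end{equation}

The two notions below are taken from \cite{S} and \cite{GJ}, respectively.

\begin{definition}
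Consider the following conditions, in which $X,Y$ range over $\Sigma(E)$:
\begin{enumerate}
\item[(R1)] $0\le\rho(X)\le m\dim X$;
\item[(R2)] $\rho$ is increasing;
\item[(R3)] $\rho(X+Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$;
\item[(R4)] $\rho^*$ satisfies (R1) and (R2).
\end{enumerate}
The pair $P=(E,\rho)$ is a \emph{$(q,m)$-polymatroid} if (R1), (R2) and (R3)
hold, and a \emph{$(q,m)$-demi-polymatroid} if (R1), (R2) and (R4) hold. Its
\emph{rank} is $K$ and its \emph{dual} is $P^*=(E,\rho^*)$.
\end{definition}

The next proposition restates the axioms in the form that we shall use.

\begin{proposition}\label{incr}
The pair $P=(E,\rho)$ is a $(q,m)$-demi-polymatroid if and only if $\rho$ and
$\nu$ are increasing, and then $\rho^*$ and $\nu^*$ are increasing too. Every
$(q,m)$-polymatroid is a $(q,m)$-demi-polymatroid.
\end{proposition}

\begin{proof}
By \eqref{nu}, $\nu$ is increasing exactly when $\rho^*$ is, and $\nu^*$ is
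increasing exactly when $\rho$ is. So (R2) and (R4) make all four functions
increasing. Conversely, if $\rho$ and $\nu$ are increasing, then all four are.
They vanish at $\zero$ and are therefore nonnegative, which is (R1) for $\rho$
and for $\rho^*$.

If $P$ is a $(q,m)$-polymatroid and $Y=X\oplus Z$, then (R3) and (R1) give
$\rho(Y)\le\rho(X)+m\dim Z$. This says that $\nu(X)\le\nu(Y)$.
\end{proof}

By \eqref{nu}, passing from $\rho$ to $\rho^*$ interchanges nullity and
conullity. Hence the dual of a $(q,m)$-demi-polymatroid of rank $K$ is a
$(q,m)$-demi-polymatroid of rank $mn-K$ whose conullity is $\nu$.

\section{Wei Duality}
\label{sec3}

\begin{definition}[\cite{GJ}]
The \emph{generalized weights} of a $(q,m)$-demi-polymatroid $P$ of rank $K$ are
$$
d_r(P)=\min\{\dim X: X\in\Sigma(E),\ \nu^*(X)\ge r\}
\quad\text{for } r=1,\dots,K.
$$
\end{definition}

For the dual, this definition reads
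$$
d_s(P^*)=\min\{\dim Y: Y\in\Sigma(E),\ \nu(Y)\ge s\}
\quad\text{for } s=1,\dots,mn-K.
$$
All these weights lie in $\{1,\dots,n\}$, because $\nu^*$ and $\nu$ vanish at
$\zero$ and take the values $K$ and $mn-K$ at $E$.

\begin{theorem}\label{main}
Let $P=(E,\rho)$ be a $(q,m)$-demi-polymatroid of rank $K$, for instance a
$(q,m)$-polymatroid. Write the $mn$ numbers
\begin{equation}\label{list}
n+1-d_1(P),\ \dots,\ n+1-d_K(P),\qquad d_1(P^*),\ \dots,\ d_{mn-K}(P^*)
\end{equation}
in this order, row by row, into an array with $n$ rows and $m$ columns. Then
every column is a permutation of $1,\dots,n$.
\end{theorem}

\begin{proof}
Fix $y\in\{0,1,\dots,n\}$, and let $\mu$ be the least value of $\rho$ on
subspaces of dimension $y$. By \eqref{nu}, the greatest value of $\nu^*$ in
dimension $n-y$ is $K-\mu$, and the greatest value of $\nu$ in dimension $y$ is
$my-\mu$. Smaller subspaces give no greater values, since they can be enlarged
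and $\nu^*$ and $\nu$ are increasing. Hence
\begin{equation}\label{key}
d_r(P)>n-y\iff r>K-\mu,
\qquad\quad
d_s(P^*)\le y\iff s\le my-\mu .
\end{equation}
Also $0\le\mu\le K$ and $0\le my-\mu\le mn-K$, as these are values of the
increasing functions $\rho$ and $\nu$. So the terms of \eqref{list} that are at
most $y$ are the last $\mu$ terms of the first block and the first $my-\mu$ terms
of the second. These are $my$ consecutive terms, and so exactly $y$ of them lie
in each column. Comparing $y$ with $y-1$, we see that each column contains each
$y\in\{1,\dots,n\}$ exactly once.
\end{proof}

The theorem of Ghorpade and Johnsen is Theorem \ref{main} in different notation.
Parts (a) and (b) below are \cite[Theorem 13 and Corollary 14]{GJ}, in the
generality of \cite[Theorem 39]{GJ}, and part (c) contains
\cite[Corollary 12]{GJ}. For an integer $s$, let $W_s(P)$ be the set of the
$d_r(P)$ with $1\le r\le K$ and $r\equiv s\pmod m$, and let
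$\overline{W}_s(P)=\{n+1-d: d\in W_s(P)\}$.

\begin{corollary}\label{wei}
Let $P$ be a $(q,m)$-polymatroid or a $(q,m)$-demi-polymatroid of rank $K$.
\begin{enumerate}
\item[{\rm (a)}] If $p,i,j$ are integers with $1\le p+im\le mn-K$ and
$1\le p+K+jm\le K$, then $d_{p+im}(P^*)\ne n+1-d_{p+K+jm}(P)$.
\item[{\rm (b)}] $W_s(P^*)=\{1,\dots,n\}\setminus\overline{W}_{s+K}(P)$ for every
integer $s$.
\item[{\rm (c)}] $d_r(P)<d_{r+m}(P)$ for $1\le r\le K-m$, and likewise for $P^*$.
\end{enumerate}
In particular, the generalized weights of $P$ and of $P^*$ determine each other.
\end{corollary}

\begin{proof}
In \eqref{list}, the term $n+1-d_r(P)$ has place $r$ and the term $d_s(P^*)$ has
place $K+s$. Two terms share a column when their places are congruent modulo $m$.
So (a) compares two entries of one column, and (b) splits a column between the
two blocks. In (c), the weak inequality holds by definition, and equality would
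repeat an entry in a column. Finally, (b) determines the set of weights in each
residue class, and (c) determines their order.
\end{proof}

\begin{remark}
The equivalences \eqref{key} are not new in substance. They express Forney's
duality of profiles \cite{For} together with the passage between profiles and
weights; see \cite{Ran} for matroids, \cite[Lemmas 10 and 11]{GJ} for
$(q,m)$-polymatroids, and \cite[\S\,2]{XKH} for the formulation by Galois
connections. The two blocks of \eqref{list} are also displayed in \cite{GJ}.
What we have not seen elsewhere is the observation that \eqref{key} describes a
single interval of places in \eqref{list}.

That observation makes the rest of the earlier arguments unnecessary. We need no
bound on the increments of the profile and no prior proof of strict monotonicity
(\cite[Lemma 11, Corollary 12]{GJ}, \cite[Proposition 2.1]{XKH}), no separate
proof of disjointness (\cite[Theorem 13]{GJ}, \cite[Lemma 2.3]{XKH}), and no count
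of the indices in each block (the four cases in \cite[Corollary 14]{GJ}, or
\cite[Lemma 2.4]{XKH}). We have not had access to the text of \cite{BMS}; its
approach is described in \cite{XKH} as similar to that of \cite{GJ}.
\end{remark}

\section{Delsarte Rank Metric Codes and their Flags}
\label{sec4}

The results of this section are known; see \cite{S,MM,GJ}. We include proofs
because Proposition \ref{incr} makes them brief.

Let $\M$ be the space of $m\times n$ matrices over $\Fq$. A \emph{Delsarte code}
is a subspace $C$ of $\M$, and its dual $C^\perp$ is taken with respect to the
form $\mathrm{Trace}(AB^t)$. For $X\in\Sigma(E)$, let $C(X)$ consist of the
matrices in $C$ all of whose rows lie in $X$. Put
$$
d_r(C)=\min\{\dim X:\dim C(X)\ge r\}
\quad\text{and}\quad
\rho_C(X)=\dim C-\dim C(X^\perp),
$$
where $1\le r\le\dim C$.

\begin{proposition}\label{code}
The pair $P(C)=(E,\rho_C)$ is a $(q,m)$-demi-polymatroid of rank $\dim C$, with
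conullity $\dim C(X)$ and nullity $\dim C^\perp(X)$. Consequently, Theorem
\ref{main} and Corollary \ref{wei} hold for the weights $d_r(C)$ and
$d_s(C^\perp)$.
\end{proposition}

\begin{proof}
Clearly $\rho_C$ is increasing and vanishes at $\zero$, and its rank and
conullity are as stated. The trace form is the sum of the dot products of
corresponding rows, so $\M(X)=\M(X^\perp)^\perp$. Hence $C^\perp(X)$ is the dual
of $C+\M(X^\perp)$, and
$$
\dim C^\perp(X)=mn-\dim C-m(n-\dim X)+\dim C(X^\perp)=m\dim X-\rho_C(X).
$$
Thus the nullity is increasing, and Proposition \ref{incr} applies.
\end{proof}

\begin{example}
Let $m=3$ and $n=4$, and let $V_j$ be spanned by the first $j$ unit vectors of
$E$. Let $C$ consist of the matrices whose three rows lie in $V_1,V_1,V_3$,
respectively. Then $C^\perp$ is described in the same way by
$V_1^\perp,V_1^\perp,V_3^\perp$. The largest value of $\dim C(X)$ in dimension
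$x$ is $2\min(x,1)+\min(x,3)$, and that of $\dim C^\perp(X)$ is
$2\min(x,3)+\min(x,1)$. So $C$ has weights $1,1,1,2,3$, and $C^\perp$ has weights
$1,1,1,2,2,3,3$. With the first block in bold, the array of Theorem \ref{main} is
$$
\begin{matrix}
\mathbf{4}&\mathbf{4}&\mathbf{4}\\
\mathbf{3}&\mathbf{2}&1\\
1&1&2\\
2&3&3
\end{matrix}
$$
The terms that are at most $1$, $2$ and $3$ occupy the places $6$--$8$, $5$--$10$
and $4$--$12$, respectively.
\end{example}

We finish with the two constructions for which demi-polymatroids are used in
\cite{GJ}. When $m=n$, we write $C^T$ for the code of transposes of the matrices
in $C$.

\begin{proposition}
In each of the following cases $(E,\rho)$ is a $(q,m)$-demi-polymatroid, so that
Theorem \ref{main} and Corollary \ref{wei} apply to it.
\begin{enumerate}
\item[{\rm (a)}] $m=n$ and $\rho=\min\{\rho_C,\rho_{C^T}\}$ for a Delsarte code
$C$.
\item[{\rm (b)}] $\rho=\sum_{i=1}^{\ell}(-1)^{i+1}\rho_{C_i}$ for a flag
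$C_1\supseteq\dots\supseteq C_\ell$ of Delsarte codes.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\rho(\zero)=0$, so it suffices to show that $\rho$ and $\nu$ are
increasing. In (a), Proposition \ref{code} shows that $\rho$ is the minimum, and
$\nu$ the maximum, of two increasing functions.

For (b), put $C_0=\M$ and $C_i=\zero$ for $i>\ell$, and let
$\delta_i=\rho_{C_i}-\rho_{C_{i+1}}$. If $X\subseteq Y$, then the natural map
$C_i(Y^\perp)/C_{i+1}(Y^\perp)\to C_i(X^\perp)/C_{i+1}(X^\perp)$ is injective, and
so $\delta_i(X)\le\delta_i(Y)$. Since $\rho_{C_0}(X)=m\dim X$, we have
$\rho=\delta_1+\delta_3+\cdots$ and $\nu=\delta_0+\delta_2+\cdots$, and both are
increasing.
\end{proof}

\end{document}
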